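\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm,heightrounded]{geometry}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
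\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Linearly stable standing waves of arbitrary mass for $L^2$-supercritical NLS equations on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We study the stability of standing waves of prescribed mass for the focusing mass-supercritical nonlinear Schr\"odinger equation on compact metric graphs. Stable waves were known only for small masses. We prove that for any mass, any graph other than the segment, the circle and the figure eight, and almost every choice of the edge lengths, there are infinitely many linearly stable standing waves. They are highly excited states, and the corresponding states are unstable at large mass when the lengths are commensurate. The proof combines a Krein signature argument with a count of four-wave resonances on the secular manifold of the graph.
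\end{abstract}

\medskip

{\small \noindent \text{Key Words:} Nonlinear Schr\"odinger equations; $L^2$-supercritical; Compact metric graph; Linear stability; Secular manifold.}

\section{Introduction and main results}\label{intro}

In this paper we are concerned with the stability of standing waves for the \emph{mass supercritical} NLS equation
\begin{equation}\label{nls}
\ii\pa_t\psi+\psi''+|\psi|^{p-2}\psi=0,\qquad p>6,
\end{equation}
on a \emph{compact metric graph} $\cG$, with Kirchhoff conditions at the vertices. A standing wave of mass $\mu>0$ is a solution $e^{\ii\lambda t}u(x)$ where
\begin{equation}\label{stat}
-u''+\lambda u=|u|^{p-2}u,\qquad \int_\cG|u|^2\,dx=\mu .
\end{equation}
Equivalently, $u$ is a critical point of $E(u)=\frac12\int_\cG|u'|^2-\frac1p\int_\cG|u|^p$ under the mass constraint. We refer to \cite{KNP} for the physical background.

Since $p>6$, the energy is unbounded from below on the constraint. The study of this regime was started by Chang, Jeanjean and Soave \cite{CJS}. Following \cite{CDS}, they showed that the constant solution is a local minimizer exactly up to a threshold mass, and below this threshold they found a mountain pass solution. Sign-changing solutions were obtained in \cite{JS,SZ}, and Galant and Weth \cite{GW} proved that \eqref{stat} has infinitely many solutions for every $\mu>0$.

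Much less is known about stability, which is the main reason for prescribing the mass; see \cite[Remark 1.2]{BCJS}. As far as we know, the stable supercritical waves found so far, on graphs \cite{CDS,CJS,Ar} as on bounded domains \cite{NTV}, are of local minimum type and have mass below a threshold. This approach cannot reach large masses. Indeed, by the blow-up analysis of \cite{CJS} and the a priori bounds of \cite[Section 4]{CDGJT}, on a compact graph a bound on the Morse index of a real solution implies a bound on its mass. Thus, for large $\mu$, no real solution is a local minimizer, and every positive solution is linearly unstable by the criterion of \cite{Gr}. One might expect that all standing waves of large mass are unstable. We show that, at the level of linear stability, this is false on almost every graph.

\subsection*{Notation and main results}

Let $\Gamma$ be a finite connected graph with $N$ edges; loops and multiple edges are allowed. For $\ell\in(0,\infty)^N$, the metric graph $\cG=\Gamma_\ell$ is obtained by identifying each edge $e$ with $[0,\ell_e]$. Functions in $H^1(\cG)$ are continuous and of class $H^1$ on each edge, and $\|\cdot\|$ is the $L^2$ norm. We denote by $H$ the Kirchhoff Laplacian, that is, the self-adjoint operator associated with $\int_\cG|u'|^2$ on $H^1(\cG)$. Its eigenvalues are $k_n^2$, with $0=k_0<k_1\le k_2\le\dots$, and $\{\phi_n\}$ is an orthonormal basis of real eigenfunctions.

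Let $u$ be a real solution of \eqref{stat}. Inserting $\psi=e^{\ii\lambda t}(u+w)$ in \eqref{nls} and keeping the linear terms, we find
\begin{equation}\label{lin}
\pa_tw=\cL w:=-\ii(Aw+B\bar w),\qquad A=H+\lambda-\frac p2|u|^{p-2},\quad B=-\frac{p-2}2|u|^{p-2}.
\end{equation}
The stationary solution $\ii u$ of \eqref{lin} is tangent to the orbit $\{e^{\ii\theta}u\}$, so that the linear counterpart of orbital stability is the following.

\begin{definition}
The solution $u$ is \emph{linearly stable} if there is $C>0$ such that every solution of \eqref{lin} in $H^1(\cG;\C)$ satisfies
\[
\inf_{s\in\R}\|w(t)-\ii su\|_{H^1}\le C\|w(0)\|_{H^1}\qquad\forall t\in\R .
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm: main}
Suppose that $\Gamma$ is not homeomorphic to a segment, a circle or a figure eight. Let $p>6$, and let $\mu>0$ be arbitrary. For almost every $\ell\in(0,\infty)^N$, problem \eqref{stat} on $\Gamma_\ell$ has infinitely many linearly stable solutions of mass $\mu$. More precisely, for all $n$ in a subset of $\N$ of positive upper density there is a linearly stable real solution $(u_n,\lambda_n)$, with
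\[
\|u_n-\sqrt\mu\,\phi_n\|_\infty=O(1/n),\qquad \lambda_n=-k_n^2+O(1).
\]
Moreover, for almost every $\ell$ the same conclusion holds for almost every $\mu>0$.
\end{theorem}

In particular, one fixed graph, for instance a star with three edges of typical lengths, carries linearly stable waves of arbitrarily large mass. These waves change sign, and their Morse index tends to infinity with $n$. Their stability is also visible in the nonlinear flow.

\begin{theorem}\label{thm: nonlin}
For each solution $u=u_n$ constructed in Theorem \ref{thm: main} there are $C,\eps_0>0$ with the following property. If $\|\psi(0)-u\|_{H^1}\le\eps\le\eps_0$, then the solution $\psi$ of \eqref{nls} exists for $|t|\le1/(C\eps)$, and on this interval
\[
\inf_{\theta\in\R}\|\psi(t)-e^{\ii\theta}u\|_{H^1}\le C\eps .
\]
\end{theorem}

The phenomenon is of arithmetic nature: the same family of waves is unstable on a dense set of lengths, and on every segment.

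\begin{theorem}\label{thm: comm}
Let $p>6$, and let $\cG$ be a compact graph whose edge lengths are commensurate. There is $\mu^*>0$ such that, for every $\mu>\mu^*$ and every sufficiently large simple eigenvalue $k_n^2$, the solution of mass $\mu$ close to $\sqrt\mu\,\phi_n$ (see Lemma \ref{lem: branch}) is linearly unstable: equation \eqref{lin} has an exponentially growing solution.
\end{theorem}

\begin{remark}
We do not prove orbital stability for all times. Since $E$ is indefinite on the constraint near $u_n$, the conservation laws do not imply it, and we do not know whether it holds. We also do not know whether the null set of lengths in Theorem \ref{thm: main} can be chosen independently of $\mu$.
\end{remark}

\begin{remark}
The three excluded graphs are those whose spectrum $\{k_n\}$ is a finite union of arithmetic progressions for every $\ell$. They are also the exceptions in the work of Kurasov and Sarnak on the arithmetic of spectra of graphs, see \cite{KS} and \cite[Theorem 10.1]{Ku}, although we do not use those results.
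\end{remark}

Let us describe the proof. In Section \ref{sec: branch} we construct the solutions. At fixed mass and high frequency, the nonlinearity is small compared with the spectral gaps; this was used in \cite{GnW} and, in a variational form, in \cite{GW}. It is not small for the linearized problem. There, the $n$ modes below $\kappa=k_n$ have negative Krein signature, and an instability may appear whenever
\begin{equation}\label{res}
k_i^2+k_j^2-2\kappa^2=O(1),\qquad k_i<\kappa<k_j .
\end{equation}
Collisions of modes of opposite signature are a classical mechanism, studied for excited states in a trap and on the tadpole graph in \cite{CKP,NPS}. On a segment, \eqref{res} always holds with $i=n-1$ and $j=n+1$. This is the sideband instability of periodic waves (cf.\ \cite{GH}), and it is behind Theorem \ref{thm: comm}.

On a general graph the sums $k_i^2+k_j^2$ have mean spacing of order one, so we cannot expect the resonances \eqref{res} to be rare. We give them a weight instead. In Section \ref{sec: stab} we show that a resonance with $\kappa-k_i\gg\sqrt\kappa$ is weakly coupled and, if $\phi_n$ has nearly the same amplitude on all the edges, that it destabilizes only a short interval of masses. In Section \ref{sec: res} we prove that the total weight of the resonances is small for most such $\kappa$. We use the description of the spectrum by a linear flow on a torus crossing the \emph{secular manifold}, due to Barra and Gaspard \cite{BG} (see also \cite{CdV}). Short resonances are controlled by the curvature of this manifold, long ones by equidistribution, and the intermediate ones by a lattice point argument. The proofs are completed in Section \ref{sec: proofs}.

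\section{High frequency solutions of prescribed mass}\label{sec: branch}

In this section and in the next one, the constants $c,C>0$ and the error terms are uniform for $\ell$ in a compact subset of $(0,\infty)^N$. They may depend on $p$ and on the data $\delta,I,J$ introduced below.

By Dirichlet--Neumann bracketing (see \cite{BK}), $cn\le k_n\le Cn$, and
\begin{equation}\label{dens}
\text{every interval of length one contains at most $C$ of the numbers $k_n$.}
\end{equation}
On the edge $e$ we have $\phi_n=a_{n,e}\cos(k_nx+\vartheta_{n,e})$ with $0\le a_{n,e}\le C$, because $\int_0^{\ell_e}\cos^2(k_nx+\vartheta)\,dx\ge c$ for $n\ge1$.

We say that $\kappa=k_n$ is \emph{$\delta$-isolated} if $|k_m-\kappa|\ge\delta$ for all $m\ne n$. In this case we write $\phi$, $a_e$, $\vartheta_e$ for $\phi_n$, $a_{n,e}$, $\vartheta_{n,e}$.

\begin{lemma}\label{lem: branch}
Let $\delta>0$, and let $J\subset(0,\infty)$ be a compact interval. If $\kappa$ is $\delta$-isolated and large, there is a $C^1$ curve $\tau\in J\mapsto(u,\lambda)$ of real solutions of $Hu+\lambda u=|u|^{p-2}u$ such that $u=\tau^{1/(p-2)}(\phi+v)$, $v\perp\phi$, and
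\[
\|v\|_\infty+\|\pa_\tau v\|_\infty\le C/\kappa,\qquad \lambda=-\kappa^2+\tau\|\phi\|_p^p+O(1/\kappa)\quad\text{in }C^1(J).
\]
\end{lemma}

\begin{proof}
Let $G$ be the inverse of $H-\kappa^2$ on $\phi^\perp$, extended by $G\phi=0$. By \eqref{dens},
\[
\|Gh\|_\infty\le C\Big(\sum_{m\ne n}(k_m^2-\kappa^2)^{-2}\Big)^{1/2}\|h\|\le\frac C\kappa\|h\|.
\]
With $f(s)=|s|^{p-2}s$, the equation is equivalent to
\[
\lambda+\kappa^2=\tau\int_\cG f(\phi+v)\phi,\qquad v=\tau\,G\Big(f(\phi+v)-v\int_\cG f(\phi+v)\phi\Big).
\]
The right-hand side of the second equation and its first derivatives in $(\tau,v)$ are $O(1/\kappa)$ on the unit ball of $C(\cG)$. The contraction principle gives the result.
\end{proof}

It follows that, uniformly on $\cG$,
\begin{equation}\label{pot}
|u|^{p-2}=\tau|\phi|^{p-2}+O(1/\kappa),\qquad \pa_\tau|u|^{p-2}=|\phi|^{p-2}+O(1/\kappa),
\end{equation}
and that the mass is $\mu(\tau)=\tau^{2/(p-2)}+O(\kappa^{-2})$ in $C^1(J)$. Given a compact interval $I\subset(0,\infty)$ of masses, we take $J$ so large that $\mu(J)\supset I$ for all large $\kappa$. Then $\mu$ and $\tau$ are related by a uniformly bi-Lipschitz change of variable, and we denote by $u_{\kappa,\mu}$ the solution of mass $\mu$.

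Next we expand $|\cos t|^{p-2}=\sum_{q\in\Z}\gamma_qe^{2\ii qt}$, the series being absolutely convergent. The mean of $|\cos t|^p$ is $\frac{p-1}p\gamma_0$, and hence $\gamma_{\pm1}=\frac{p-2}p\gamma_0$. In particular,
\begin{equation}\label{means}
\sum_e\ell_ea_e^2=2+O(1/\kappa),\qquad \|\phi\|_p^p=\frac{p-1}p\gamma_0\sum_e\ell_ea_e^p+O(1/\kappa).
\end{equation}
Let $\bar V$ be the function equal to $\gamma_0a_e^{p-2}$ on the edge $e$.

\begin{lemma}\label{lem: osc}
If $k_m,k_{m'}\le\frac32\kappa$, then
\[
\Big|\int_\cG(|\phi|^{p-2}-\bar V)\phi_m\phi_{m'}\Big|\le\frac C{|2\kappa-k_m-k_{m'}|},\qquad
\Big|\int_\cG\bar V\phi_m\phi_{m'}\Big|\le\frac C{|k_m-k_{m'}|}.
\]
\end{lemma}

\begin{proof}
On each edge, the first integrand is a series of exponentials with summable coefficients and with frequencies $2q\kappa\pm k_m\pm k_{m'}$, $q\ne0$. Their moduli are at least $\min\{\kappa/2,|2\kappa-k_m-k_{m'}|\}\ge\frac14|2\kappa-k_m-k_{m'}|$. In the second integrand the frequencies are $\pm k_m\pm k_{m'}$. It suffices to integrate term by term.
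\end{proof}

\section{Linear stability under a weighted non-resonance condition}\label{sec: stab}

The complexification of $\cL$, acting on $(w,\bar w)$, is $-\ii\cM$, where
\[
\cM=\begin{pmatrix}A&B\\-B&-A\end{pmatrix}\quad\text{on }L^2(\cG;\C^2).
\]
We say that $u$ has \emph{property} (K) if $\|y_1\|\ne\|y_2\|$ for every eigenvector $(y_1,y_2)$ of $\cM$ associated with a non-zero eigenvalue. We say that $\kappa$ is \emph{balanced} if
\begin{equation}\label{bal}
\min_ea_e^{p-2}\ge\frac4p\,\max_ea_e^{p-2}.
\end{equation}
Finally, for $K>0$ we define the set of resonances and its total weight by
\begin{gather*}
\cR_K(\kappa)=\big\{(i,j):\ k_i<\kappa<k_j,\ \ |k_i^2+k_j^2-2\kappa^2|\le K\big\},\\
W_K(\kappa)=\sum_{(i,j)\in\cR_K(\kappa)}g_i,\qquad g_i=\min\Big\{1,\frac\kappa{(\kappa-k_i)^2}\Big\}\Big(\frac\kappa{1+k_i}\Big)^{1/2}.
\end{gather*}

This section is devoted to the following statement.

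\begin{proposition}\label{prop: stab}
Let $\delta>0$, and let $I\subset(0,\infty)$ be a compact interval. There are $K,C,\kappa_0>0$ with the following property. If $\kappa\ge\kappa_0$ is $\delta$-isolated and balanced, and $W_K(\kappa)\le1/200$, then $u_{\kappa,\mu}$ has property {\rm(K)} and is linearly stable for all $\mu\in I$ outside a closed set of measure at most $CW_K(\kappa)$.
\end{proposition}

By Lemma \ref{lem: branch}, there is $C_0$ such that the operators $A-(H-\kappa^2)$ and $B$ have norm at most $C_0$. Hence $\cM$ is a perturbation of norm at most $2C_0$ of the self-adjoint operator
\[
\cM_0=\operatorname{diag}\big(H-\kappa^2,\,-(H-\kappa^2)\big),
\]
and it has compact resolvent. The operator $\cM_0$ has a two-dimensional kernel, and its other eigenvalues have modulus at least $\delta\kappa$. So, for large $\kappa$, the spectrum of $\cM$ in $\{|z|<\delta\kappa/2\}$ has total algebraic multiplicity two. On the other hand,
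\begin{equation}\label{jordan}
\cL(\ii u)=0,\qquad \cL(\pa_\tau u)=(\pa_\tau\lambda)\,\ii u .
\end{equation}
We conclude that the generalized kernel of $\cL$ is $Z_0=\operatorname{span}_\R\{\ii u,\pa_\tau u\}$, and that
\begin{equation}\label{gap}
|z|\ge\delta\kappa/2\qquad\text{for every non-zero eigenvalue $z$ of $\cM$.}
\end{equation}

We first record the standard consequences of (K). The flow of \eqref{lin} preserves the quadratic form
\[
Q(w)=\int_\cG\Big(|w'|^2+\big(\lambda-\tfrac p2|u|^{p-2}\big)|w|^2+B\re(w^2)\Big)dx .
\]

\begin{lemma}\label{lem: split}
If $u=u_{\kappa,\mu}$ has property {\rm(K)}, there is a splitting $H^1(\cG;\C)=Z_0\oplus Z_1\oplus Z_2$ into spectral subspaces of $\cL$ such that $Z_1$ is finite dimensional, the group $e^{t\cL}$ is bounded on $Z_1$, and $Q$ is coercive on $Z_2$ for the $H^1$ norm. In particular, $u$ is linearly stable.
\end{lemma}

\begin{proof}
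The operator $\cM$ is symmetric for the form $[y,y']=\langle y_1,y_1'\rangle-\langle y_2,y_2'\rangle$. Let $\cM y=zy$ with $y\ne0$. If $z\notin\R$, then $[y,y]=0$. If $z\in\R$ and $y=(\cM-z)y'$, then $[y,y]=[y',(\cM-z)y]=0$. By (K), all the non-zero eigenvalues are therefore real and semisimple.

By \eqref{dens}, we can choose $\Lambda>\kappa^2$ such that both $\Lambda$ and $D=\dist(\pm\Lambda,\sigma(\cM_0))$ are as large as we like. Let $\Pi$ and $\Pi^0$ be the Riesz projections of $\cM$ and $\cM_0$ for the strip $|\re z|<\Lambda$; they have finite rank. On the boundary of the strip, the difference of the two resolvents has norm at most $C/(D^2+|\im z|^2)$. Hence $\|\Pi-\Pi^0\|\le C/D\le1/2$.

The projection $\Pi$ commutes with the conjugation $(y_1,y_2)\mapsto(\bar y_2,\bar y_1)$, so it acts on the pairs $(w,\bar w)$. Let $Z_2$ be its kernel, and write its range as $Z_0\oplus Z_1$, where $Z_1$ corresponds to the non-zero eigenvalues. Then $e^{t\cL}$ is bounded on $Z_1$. If $w\in Z_2$, the component of $w$ along the eigenfunctions with $k_m^2<\kappa^2+\Lambda$ has norm at most $\frac12\|w\|$. Thus $\|w'\|^2\ge\frac34\Lambda\|w\|^2$, and for $\Lambda$ large
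\[
Q(w)\ge\|w'\|^2-(\kappa^2+2C_0)\|w\|^2\ge\tfrac12\|w'\|^2\ge c\|w\|_{H^1}^2 .
\]
Since $Q$ is conserved, $e^{t\cL}$ is bounded on $Z_2$. By \eqref{jordan}, it is bounded modulo $\R\ii u$ on $Z_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: stab}]
We take $K=4C_0$. Let $\omega_0(\tau)\le\omega_1(\tau)\le\dots$ be the eigenvalues of $A$, so that $|\omega_m-(k_m^2-\kappa^2)|\le C_0$. For $(i,j)\in\cR_K(\kappa)$ we set $r=\kappa-k_i$ and $s=k_j-\kappa$. From $g_i\le1/200$ we get $r\ge10\sqrt\kappa$. Moreover, $k_j\le\sqrt2\kappa+1$ and $s(k_j+\kappa)\ge r\kappa-K$. Thus, for large $\kappa$,
\begin{equation}\label{far}
10\sqrt\kappa\le r\le\kappa,\qquad s\ge3\sqrt\kappa,\qquad g_i=\frac\kappa{r^2}\Big(\frac\kappa{1+k_i}\Big)^{1/2}\ge\frac1{2\kappa}.
\end{equation}

\emph{Step 1) If {\rm(K)} fails, then $|\omega_i+\omega_j|\le C_1g_i$ for some $(i,j)\in\cR_K(\kappa)$.}

In this case there are $z\ne0$ and $y_1,y_2$ with
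\begin{equation}\label{eig}
(A-z)y_1=-By_2,\qquad (A+z)y_2=-By_1,\qquad \|y_1\|=\|y_2\|=1 .
\end{equation}
Exchanging $y_1$ and $y_2$ if needed, we may suppose that $\re z\ge0$. Choose $j$ and $i$ such that
\[
d_1:=\dist(z,\sigma(A))=|\omega_j-z|,\qquad d_2:=\dist(-z,\sigma(A))=|\omega_i+z| .
\]
By \eqref{eig}, $d_1,d_2\le C_0$. Hence $k_j^2-\kappa^2$ and $\kappa^2-k_i^2$ are both within $2C_0$ of $z$, and \eqref{gap} shows that $(i,j)\in\cR_K(\kappa)$.

Let $P_i$ be the orthogonal projection onto the $\phi_m$ with $|k_m^2-k_i^2|\le\kappa$, and define $P_j$ likewise. Suppose that $d_1>0$, and let $y=(A-\bar z)^{-1}y_1$. Then $\|y\|\le1/d_1$, and
\[
1=\langle(A-z)y_1,y\rangle=-\langle By_2,y\rangle .
\]
The equations for $y_2$ and $y$ give $\|(H-k_i^2)y_2\|\le C$ and $\|(H-k_j^2)y\|\le C/d_1$. Therefore
\[
\|(1-P_i)y_2\|\le C/\kappa,\qquad \|(1-P_j)y\|\le C/(\kappa d_1),
\]
and we deduce that $d_1\le\|P_jBP_i\|+C/\kappa$. The same bound holds for $d_2$, by symmetry. Using \eqref{pot}, we obtain
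\begin{equation}\label{schur}
|\omega_i+\omega_j|\le d_1+d_2\le C\big\|P_j|\phi|^{p-2}P_i\big\|+C/\kappa .
\end{equation}

Let $\phi_m$ and $\phi_{m'}$ be in the ranges of $P_i$ and $P_j$, respectively. Then $|k_m-k_i|\le\min\{\sqrt\kappa,\kappa/k_i\}$ and $|k_{m'}-k_j|\le1$. By \eqref{dens}, the rank of $P_i$ is at most $C\kappa/(1+k_i)$, and that of $P_j$ is at most $C$. By \eqref{far}, $k_{m'}-k_m\ge r/2$ and
\[
4\kappa^2-(k_m+k_{m'})^2=(k_{m'}-k_m)^2-2(k_m^2+k_{m'}^2-2\kappa^2)\ge\frac{r^2}4-6\kappa\ge\frac{r^2}8,
\]
so that $2\kappa-k_m-k_{m'}\ge r^2/(32\kappa)$. Lemma \ref{lem: osc} bounds each matrix entry of $P_j|\phi|^{p-2}P_i$ by $C\kappa/r^2+C/r\le C\kappa/r^2$. The Hilbert--Schmidt norm of this operator is then at most $Cg_i$, and the claim follows from \eqref{schur} and \eqref{far}.

\medskip

\emph{Step 2) If $(i,j)\in\cR_K(\kappa)$ and $l\in\{i,j\}$, then $\omega_l'(\tau)\le-c$ for almost every $\tau\in J$.}

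The function $\omega_l$ is Lipschitz. Where it is differentiable, first order perturbation theory gives $\omega_l'=\langle(\pa_\tau A)\chi,\chi\rangle$ for some normalized eigenfunction $\chi$ of $A$ with eigenvalue $\omega_l$. By Lemma \ref{lem: branch} and \eqref{pot},
\[
\omega_l'=\|\phi\|_p^p-\frac p2\int_\cG|\phi|^{p-2}|\chi|^2+O(1/\kappa).
\]
Let $P$ be the projection onto the $\phi_m$ with $|k_m^2-k_l^2|\le\sqrt\kappa$. Since $\|(H-k_l^2)\chi\|\le2C_0$, we have $\|(1-P)\chi\|\le C\kappa^{-1/2}$. The indices $m$ in question satisfy $|k_m-k_l|\le\kappa^{1/4}$. Hence $P$ has rank at most $C\kappa^{1/4}$ and, by \eqref{far}, any two of these indices satisfy $|2\kappa-k_m-k_{m'}|\ge\sqrt\kappa$. Lemma \ref{lem: osc} yields $\|P(|\phi|^{p-2}-\bar V)P\|\le C\kappa^{-1/4}$.

Set $a=\max_ea_e$; by \eqref{means}, $a\ge c$. From the above estimates, \eqref{bal} and \eqref{means} we get
\[
\int_\cG|\phi|^{p-2}|\chi|^2\ge\frac4p\gamma_0a^{p-2}-C\kappa^{-1/4},\qquad \|\phi\|_p^p\le\frac{2(p-1)}p\gamma_0a^{p-2}+\frac C\kappa .
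\]
Thus $\omega_l'\le-\frac2p\gamma_0a^{p-2}+C\kappa^{-1/4}\le-c$ for large $\kappa$.

\medskip

\emph{Step 3) Conclusion.} By Step 2, for each $(i,j)\in\cR_K(\kappa)$ the set $\{\tau\in J:|\omega_i+\omega_j|\le C_1g_i\}$ is a closed interval, possibly empty, of length at most $Cg_i$. The union of these intervals has measure at most $CW_K(\kappa)$. Outside it, (K) holds by Step 1, and Lemma \ref{lem: split} applies.
\end{proof}

\section{Resonance phenomena on generic graphs}\label{sec: res}

We now prove that $W_K(\kappa)$ is small for many isolated and balanced $\kappa$. In this section $\Gamma$ satisfies the assumption of Theorem \ref{thm: main}. Removing a vertex of degree two does not change the metric graph, and acts on the lengths as a surjective linear map. We may therefore suppose that there are no such vertices, and then $N\ge2$.

\subsection*{General setting: the secular manifold.}

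For $x\in(0,\infty)^N$, let $\cK(x)$ be the kernel of $H-1$ on $\Gamma_x$. Its elements have the form $F_e(t)=\alpha_e\cos t+\beta_e\sin t$, and we set $a_e^2=|\alpha_e|^2+|\beta_e|^2$. The conditions on $(\alpha_e,\beta_e)$ are $2\pi$-periodic in each $x_e$, so $\cK(x)$ makes sense for all $x\in\R^N$. For $k>0$, the kernel of $H-k^2$ on $\Gamma_\ell$ is $\{F(k\,\cdot):F\in\cK(k\ell)\}$. The secular manifold is
\[
\Sigma=\{x\in\R^N:\cK(x)\ne\{0\}\},
\]
and a point $x$ is \emph{regular} if $\dim\cK(x)=1$.

We recall the scattering description of $\cK(x)$, see \cite[Sections 2.1 and 3.7]{BK}. Writing $F_e(t)=z_ee^{\ii t}+z_{\bar e}e^{\ii(x_e-t)}$, the vertex conditions become
\[
U(x)z=z,\qquad U(x)=U(0)e^{\ii\hat x}.
\]
Here $U(0)$ is a unitary matrix of size $2N$, and $\hat x$ is diagonal, with entry $x_e$ in the positions $e$ and $\bar e$. Note that $|z_e|^2+|z_{\bar e}|^2=a_e^2/2$.

Since $\R^N$ is simply connected, the arguments of the eigenvalues of $U(x)$ can be listed as continuous functions $\theta_j(x)$, $j\in\Z$, with $\theta_j\le\theta_{j+1}$ and $\theta_{j+2N}=\theta_j+2\pi$. Along a segment with direction $y$, the derivative of $\theta_j$ is $\langle\hat yz,z\rangle$ for a unit eigenvector $z$, except at finitely many points. Consequently
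\begin{equation}\label{phase}
\min_ey_e\le\theta_j(x+y)-\theta_j(x)\le\max_ey_e,
\end{equation}
and near a regular point $\Sigma$ is an analytic hypersurface with normal vector $(a_e^2)_e$.

We fix a compact set $\Omega\subset\{\ell\in(0,\infty)^N:|\ell|=1\}$. For $\xi\in\R^N$ and $\ell\in\Omega$, let $t_j(\xi,\ell)$ be the unique solution of $\theta_j(\xi+t\ell)=0$. By \eqref{phase}, every interval of length one contains at most $C$ of the numbers $t_j(\xi,\ell)$, and
\begin{equation}\label{lip}
|t_j(\xi,\ell)-t_j(\xi,\ell')|\le C\,|t_j(\xi,\ell)|\,|\ell-\ell'|,\qquad \ell,\ell'\in\Omega .
\end{equation}
If $\kappa\ell\in\xi+2\pi\Z^N$, the positive $k_n$ of $\Gamma_\ell$ are, with multiplicity, the positive numbers of the form $\kappa+t_j(\xi,\ell)$.

The assumption on $\Gamma$ enters through the next lemma.

\begin{lemma}\label{lem: piece}
There is a connected analytic hypersurface $\Sigma_0\subset\Sigma$, of diameter less than one and not contained in a hyperplane, whose closure consists of regular points at which \eqref{bal} holds.
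\end{lemma}

\begin{proof}
We first find a regular point at which the amplitudes are almost equal. The space $\cK(0)$ consists of the functions $F_e=\alpha\cos t+\beta_e\sin t$, where $\alpha$ is independent of $e$ and $\beta$ belongs to the cycle space $Y$ of $\Gamma$. For $\zeta\in\R^N$, the restriction of the form $\langle\hat\zeta z,z\rangle$ to $\cK(0)$ is
\begin{equation}\label{form}
\frac12|\alpha|^2\sum_e\zeta_e+\frac12\sum_e\zeta_e|\beta_e|^2 .
\end{equation}
Let $\Delta(\zeta)$ be the determinant of the second term in a basis of $Y$, with $\Delta=1$ if $Y=\{0\}$. It is a non-zero homogeneous polynomial of degree $\dim Y$, and of degree at most one in each variable. If it vanished on the hyperplane $\sum_e\zeta_e=0$, it would be a constant multiple of $\sum_e\zeta_e$. Then $\Gamma$ would have exactly one cycle, containing all the edges, and would be a circle.

We can thus choose $\zeta$ with $\sum_e\zeta_e=0$ and $\Delta(\zeta)\ne0$. The kernel of \eqref{form} is then spanned by $F_e=\cos t$. By first order perturbation theory, for small $\eps>0$ the matrix $U(\eps\zeta)$ has a simple eigenvalue $e^{\ii\theta(\eps)}$ whose eigenvector tends to the one representing $F_e=\cos t$. Hence $\eps\zeta-\theta(\eps)(1,\dots,1)$ is a regular point, and the ratios of its amplitudes tend to one as $\eps\to0$. We fix $\eps$ small, and let $\Sigma_0$ be a small connected neighborhood of this point in $\Sigma$.

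Suppose that $\Sigma_0$ lies in a hyperplane. Then the direction of $(a_e^2)_e$ is constant, and we can normalize the real functions $F\in\cK(x)$, $x\in\Sigma_0$, so that the numbers $a_e>0$ do not depend on $x$. Let $y_{\rm v}$ be the value of $F$ at the vertex ${\rm v}$. The Kirchhoff condition reads
\[
\sum\pm\sqrt{a_e^2-y_{\rm v}^2}=0,
\]
with one term for each edge end at ${\rm v}$. If ${\rm v}$ has odd degree, none of the analytic functions $t\mapsto\sum\pm\sqrt{a_e^2-t}$ vanishes identically, as one sees by letting $t\to-\infty$. So $y_{\rm v}$ takes only countably many values. Moreover, if $e$ joins ${\rm v}$ and ${\rm w}$, then
\[
x_e\in\pm\arccos(y_{\rm v}/a_e)\pm\arccos(y_{\rm w}/a_e)+2\pi\Z .
\]
It follows that $\Sigma_0$ is covered by countably many Lipschitz images of subsets of $\R^m$, where $m$ is the number of vertices of even degree. Hence $N-1\le m$. These vertices have degree at least four, so $4m\le2N$. As $N\ge2$, this forces $N=2$ and $m=1$. Then $\Gamma$ is the figure eight, a contradiction.
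\end{proof}

For $\ell\in\Omega$ and $X\ge1$, let
\[
\cA_X(\ell)=\big\{\kappa\in[X,2X]:\ \kappa\ell\in\Sigma_0+2\pi\Z^N\big\}.
\]
On the closure of $\Sigma_0$ one of the $\theta_j$ vanishes, and the others stay away from zero. Hence there is $\delta=\delta(\Omega)>0$ such that all $\kappa\in\cA_X(\ell)$ are $\delta$-isolated and balanced. We have $\#\cA_X(\ell)\le CX$. If the $\ell_e$ are rationally independent, then also
\begin{equation}\label{many}
\#\cA_X(\ell)\ge c(\ell)X\qquad\text{for large }X .
\end{equation}
Indeed, $\Sigma_0+(-1,1)\ell$ is open by transversality, and the minimal flow $t\mapsto t\ell$ on $\R^N/2\pi\Z^N$ visits every non-empty open set with bounded gaps.

A pair $(\kappa,\ell)$ is determined by $x=\kappa\ell$, since $\kappa=|x|$. For a function $h\ge0$ of $x$ we set
\[
\EE_X[h]=\frac1X\int_\Omega\sum_{\kappa\in\cA_X(\ell)}h(\kappa\ell)\,d\ell ,
\]
where $d\ell$ is the surface measure. The main result of this section is the following.

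\begin{proposition}\label{prop: count}
For every $K>0$, $\EE_X[\min\{1,W_K\}]\to0$ as $X\to\infty$.
\end{proposition}

Its proof uses two preliminary facts. The first says that, generically, no three-term progression is centered on $\Sigma_0$.

\begin{lemma}\label{lem: ap}
For almost every $(\xi,\ell)\in\Sigma_0\times\Omega$, there is no $r>0$ such that both $\xi-r\ell$ and $\xi+r\ell$ belong to $\Sigma$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is the zero set of the non-trivial real analytic function $\Phi=|\det(1-U)|^2$. It is covered by countably many connected analytic hypersurfaces $M$, because at each of its points some derivative of $\Phi$ vanishes and has non-zero gradient. Fix one such $M$, and let
\[
Y_M=\{(\xi,y)\in\Sigma_0\times M:\ \Phi(2\xi-y)=0\}.
\]
By analyticity, $Y_M$ is either a null set or the whole of $\Sigma_0\times M$. In the second case the map $(\xi,y)\mapsto2\xi-y$ is nowhere a submersion, since $\Sigma$ has empty interior. This means that $T_\xi\Sigma_0=T_yM$ for all $\xi$ and $y$, so $\Sigma_0$ lies in a hyperplane, contrary to Lemma \ref{lem: piece}.

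Thus $Y_M$ is null. So is its image under $(\xi,y)\mapsto(\xi,(y-\xi)/|y-\xi|)$, defined for $y\ne\xi$, which is a smooth map between manifolds of the same dimension. These images cover the exceptional pairs.
\end{proof}

The second fact improves the trivial bound $\#\cR_K(\kappa)\le C\kappa$. The latter holds because, by \eqref{dens}, each $i$ occurs in at most $C$ resonances when $\kappa\ge K$.

\begin{lemma}\label{lem: weyl}
If the $\ell_e$ are rationally independent, then $\#\cR_K(\kappa)=o(\kappa)$ as $\kappa\to\infty$.
\end{lemma}

\begin{proof}
We work on the torus $\R^N/2\pi\Z^N$. For $\eta\in(0,1)$, the compact set $\Sigma^\eta=\Sigma+[-\eta,\eta]\ell$ meets each unit segment with direction $\ell$ in a set of length at most $C\eta$. Averaging over the segments, we see that its measure is at most $C\eta$.

If $(m,m')\in\Z^{2N}\setminus\{0\}$, the analytic function $t\,m\cdot\ell+\sqrt{2-t^2}\,m'\cdot\ell$ is not constant on $[0,1]$, and hence
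\[
\int_0^1\exp\Big(\ii\kappa\big(t\,m\cdot\ell+\sqrt{2-t^2}\,m'\cdot\ell\big)\Big)dt\to0\qquad\text{as }\kappa\to\infty .
\]
By Weyl's criterion, the curve $t\in[0,\kappa]\mapsto(t\ell,\sqrt{2\kappa^2-t^2}\,\ell)$ becomes equidistributed in the product of two tori. The time it spends in $\Sigma^\eta\times\Sigma^\eta$ is therefore at most $(C\eta^2+o(1))\kappa$.

On the other hand, let $(i,j)\in\cR_K(\kappa)$, and let $t\in[0,\kappa]$ satisfy $|t-k_i|\le\eta/2$. Then $|\sqrt{2\kappa^2-t^2}-k_j|\le\eta/2+K/\kappa\le\eta$ for large $\kappa$, so the curve is in $\Sigma^\eta\times\Sigma^\eta$ at time $t$. These time intervals have bounded overlap. Thus $\eta\,\#\cR_K(\kappa)\le(C\eta^2+o(1))\kappa$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: count}]
For $\xi\in\Sigma_0$, let
\[
\mathcal X(\xi)=\{x\in\xi+2\pi\Z^N:\ X\le|x|\le2X,\ x/|x|\in\Omega\}.
\]
On any hypersurface, the radial projection onto the unit sphere has Jacobian at most $|x|^{1-N}$. By the area formula,
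\begin{equation}\label{area}
\EE_X[h]\le X^{-N}\int_{\Sigma_0}\sum_{x\in\mathcal X(\xi)}h(x)\,d\xi .
\end{equation}
As before, we write $r=\kappa-k_i$ and $s=k_j-\kappa$, so that the resonance condition is
\begin{equation}\label{rs}
|2\kappa(s-r)+r^2+s^2|\le K .
\end{equation}
Fix $R_0\ge1+\sqrt{2K}$ and $\eps\in(0,1/4)$. Let $W^{\rm short}$, $W^R$ and $W^{\rm long}$ be the contributions to $W_K$ of the resonances with $r\le R_0$, with $R<r\le2R$, and with $r>\eps X$. Then
\[
W_K\le W^{\rm short}+\sum_RW^R+W^{\rm long},
\]
where $R$ runs over the numbers $2^qR_0\le\eps X$, $q\ge0$.

\medskip

\emph{Step 1) $\EE_X[\min\{1,W^{\rm short}\}]\to0$.}

For $\rho\ge0$, let $\Omega_\rho(\xi)$ be the compact set of those $\ell\in\Omega$ such that $\xi-r\ell\in\Sigma$ and $\xi+s\ell\in\Sigma$ for some $r,s\in[\delta,R_0+1]$ with $|r-s|\le\rho$. As $\rho\downarrow0$ these sets decrease to $\Omega_0(\xi)$, which is null for almost every $\xi$ by Lemma \ref{lem: ap}.

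Fix $\rho>0$. If $X$ is large, $x\in\mathcal X(\xi)$ and $W^{\rm short}(x)\ne0$, then \eqref{rs} gives $x/|x|\in\Omega_\rho(\xi)$. Counting the lattice points in the dilates of a compact set, we find
\[
\limsup_{X\to\infty}X^{-N}\#\{x\in\mathcal X(\xi):W^{\rm short}(x)\ne0\}\le C|\Omega_\rho(\xi)| .
\]
We let $\rho\to0$, and conclude by \eqref{area} and dominated convergence.

\medskip

\emph{Step 2) $\EE_X[\min\{1,W^{\rm long}\}]\to0$.}

Every interval of length one contains $k_i$ for at most $C$ resonances $(i,j)$. Hence
\[
W^{\rm long}\le\frac C{\eps^2\sqrt\kappa}\sum_{(i,j)\in\cR_K(\kappa)}(1+k_i)^{-1/2}\le\frac C{\eps^2}\Big(\frac{\#\cR_K(\kappa)}\kappa\Big)^{1/2}.
\]
Almost every $\ell\in\Omega$ has rationally independent components, so the claim follows from Lemma \ref{lem: weyl} and dominated convergence.

\medskip

\emph{Step 3) $\EE_X[\min\{1,W^R\}]\le C\big(R^{-1/2}+(R/X)^{1/(2N)}\big)$, with $C$ independent of $R$, $R_0$, $\eps$ and $X$.}

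A resonance with $R<r\le2R$ has $k_i\ge\kappa/2$ and $r^2\ge2K$. By \eqref{rs}, it satisfies
\begin{equation}\label{mid}
0<s<r,\qquad cR^2/X\le r-s\le CR^2/X,\qquad g_i\le\frac C{1+R^2/X}.
\end{equation}
We set
\[
D=\min\big\{R^{1/2},(X/R)^{1/(2N)}\big\}\ge1,\qquad \eta=(DR/X)^{1/(N-1)} .
\]
Since $R/X\le D^{-2N}$, we have $\eta\le D^{-2}\le1$. We partition $\Omega$ into at most $C(X/\eta)^{N-1}$ cells of diameter at most $\eta/X$.

Fix $\xi\in\Sigma_0$ and a cell, and consider the points $x=\kappa\ell\in\mathcal X(\xi)$ with $\ell$ in this cell. Each resonance of $x$ with $R<r\le2R$ has a \emph{label} $(i',j')\in\Z^2$ such that $r=-t_{i'}(\xi,\ell)$ and $s=t_{j'}(\xi,\ell)$, and distinct resonances of $x$ have distinct labels. By \eqref{lip}, these two functions of $\ell$ oscillate by at most $CR\eta/X\le C$ on the cell. In view of \eqref{mid}, at most $CR(1+R^2/X)$ labels occur in the cell.

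Suppose that two distinct points $x=\kappa\ell$ and $x'=\kappa'\ell'$ of the cell have resonances with the same label. The corresponding values of $r$ and $s$ differ by at most $CR\eta/X$. Comparing the two inequalities \eqref{rs}, we obtain
\[
|\kappa-\kappa'|\,(r-s)\le C(1+R\eta).
\]
Therefore the non-zero vector $v=x'-x=(\kappa'-\kappa)\ell+\kappa'(\ell'-\ell)$ of $2\pi\Z^N$ satisfies
\begin{equation}\label{exc}
\dist(v,\R\ell)\le2\eta,\qquad |v|\le L:=C_2\Big(1+\frac X{R^2}+\frac{\eta X}R\Big).
\end{equation}

We call $\ell\in\Omega$ \emph{exceptional} if \eqref{exc} holds for some $v\in2\pi\Z^N\setminus\{0\}$. This notion does not depend on $\xi$ or on $\kappa$. The measure of the set of exceptional $\ell$ is at most
\[
C\sum_{0<|v|\le L}\Big(\frac\eta{|v|}\Big)^{N-1}\le C\eta^{N-1}L\le C\Big(\eta^{N-1}+\frac DR+D\eta\Big)\le\frac CD .
\]
Since $\#\cA_X(\ell)\le CX$, the exceptional directions contribute at most $C/D$ to $\EE_X[\min\{1,W^R\}]$.

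In each cell, a given label occurs for at most one point with non-exceptional direction. Summing over cells and labels, and using \eqref{mid},
\[
\sum_{\substack{x\in\mathcal X(\xi)\\ x/|x|\text{ not exceptional}}}W^R(x)\le C\Big(\frac X\eta\Big)^{N-1}R=\frac{CX^N}D .
\]
By \eqref{area}, these points also contribute at most $C/D$, and the claim is proved.

\medskip

Summing over $R$, the three steps give
\[
\limsup_{X\to\infty}\EE_X[\min\{1,W_K\}]\le C\big(R_0^{-1/2}+\eps^{1/(2N)}\big).
\]
It remains to let $R_0\to\infty$ and $\eps\to0$.
\end{proof}

\section{Proof of the main results}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix $\Omega$ and $\delta$ as in Section \ref{sec: res}, and a compact interval $I\subset(0,\infty)$. Let $K$ be given by Proposition \ref{prop: stab}. For large $X\in\N$, let $b_X(\ell,\mu)$ be the number of $\kappa\in\cA_X(\ell)$ such that either $W_K(\kappa)>1/200$, or $\mu$ belongs to the set excluded in that proposition. This function is measurable, since it is defined by inequalities between eigenvalues which depend continuously on the parameters. By Propositions \ref{prop: stab} and \ref{prop: count},
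\[
\frac1X\int_\Omega\int_Ib_X(\ell,\mu)\,d\mu\,d\ell\le C\,\EE_X[\min\{1,W_K\}]\to0 .
\]
By Fatou's lemma, $\liminf_{X\to\infty}b_X(\ell,\mu)/X=0$ for almost every $(\ell,\mu)\in\Omega\times I$.

Recall \eqref{many}, and that $cn\le k_n\le Cn$. For almost every $(\ell,\mu)\in\Omega\times I$, we conclude that $u_{k_n,\mu}$ has property (K) and is linearly stable for a set of indices $n$ of positive upper density. The asymptotics are given by Lemma \ref{lem: branch}. Since $\Omega$ and $I$ are arbitrary, the conclusion holds for almost every pair $(\ell,\mu)$ with $|\ell|=1$ and $\mu>0$.

Now, for $t>0$, the transformation $u\mapsto t^{-2/(p-2)}u(\cdot/t)$ maps solutions of mass $\mu'$ on $\Gamma_\ell$ to solutions of mass $t^{(p-6)/(p-2)}\mu'$ on $\Gamma_{t\ell}$, and it preserves the conclusion. Together with Fubini's theorem, this proves the last assertion. Finally, let $\mu>0$ be given. Since $p\ne6$, the map
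\[
(\ell,\mu')\mapsto(\mu/\mu')^{(p-2)/(p-6)}\,\ell
\]
is a diffeomorphism from $\{\ell\in(0,\infty)^N:|\ell|=1\}\times(0,\infty)$ onto $(0,\infty)^N$. It sends the exceptional pairs to a null set of lengths, outside which the conclusion holds for the mass $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonlin}]
We adapt the usual modulation argument (cf.\ \cite{GSS}), with constants now depending on $u$. Equation \eqref{nls} is locally well posed in $H^1(\cG)$, it conserves mass and energy, and solutions can be continued as long as their $H^1$ norm is bounded, see \cite{KNP}. By time reversal we may consider $t\ge0$.

Let $\Pi_0$ and $\Pi_1$ be the projections onto $Z_0$ and $Z_1$ given by Lemma \ref{lem: split}. They are finite rank spectral projections, so they extend to the dual of $H^1$ and commute with $\cL$. Write $\Pi_0w=\sigma(w)\,\ii u+m(w)\,\pa_\tau u$. The functional $\re\int_\cG uw$ vanishes on $\ii u$ and on the range of $\cL$, hence on $Z_1\oplus Z_2$, while $\int_\cG u\,\pa_\tau u=\mu'(\tau)/2>0$. Thus $m(w)$ is a constant multiple of $\re\int_\cG uw$.

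As long as $\psi$ is close to the orbit of $u$, the implicit function theorem gives a $C^1$ function $\theta(t)$ such that
\[
\psi=e^{\ii(\lambda t+\theta)}(u+w),\qquad \sigma(w)=0,\qquad \|w(0)\|_{H^1}\le C\eps .
\]
Let $y(t)=\sup_{[0,t]}\|w\|_{H^1}$. Then
\[
\pa_tw=\cL w-\ii\dot\theta\,(u+w)+O(y^2),
\]
with remainder in $L^2$. Applying $\sigma$ we get $\dot\theta=O(y)$. Applying $\Pi_1$, which annihilates $\ii u$, we get $\pa_t\Pi_1w=\cL\Pi_1w+O(y^2)$. Since $e^{t\cL}$ is bounded on $Z_1$,
\[
\|\Pi_1w\|_{H^1}\le C(\eps+ty^2).
\]
The conservation of mass gives $\|\Pi_0w\|_{H^1}\le C(\eps+y^2)$. The conserved functional $E+\frac\lambda2\|\cdot\|^2$ has a critical point at $u$, with Hessian $Q$, so that $Q(w)\le C(\eps^2+y^3)$. Finally, the coercivity of $Q$ on $Z_2$ implies
\[
\|w\|_{H^1}^2\le C\big(Q(w)+\|\Pi_0w\|_{H^1}^2+\|\Pi_1w\|_{H^1}^2\big).
\]
Altogether, $y^2\le C_3(\eps^2+y^3+t^2y^4)$ as long as $y$ is small.

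Choose $M$ with $M^2>12C_3$ and $y(0)<M\eps$. If $y\le M\eps$, $t\le1/(M^2\eps)$ and $\eps$ is small, the last inequality gives $y^2\le3C_3\eps^2$, that is, $y<M\eps/2$. The theorem follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: comm}]
Let $T>0$ satisfy $T\ell\in2\pi\Z^N$. The positive $k_n$ form a $T$-periodic set, with multiplicities. Hence every simple $\kappa=k_n>0$ is $\delta$-isolated, for a fixed $\delta>0$. For large $\kappa$, the numbers $\kappa\pm T$ are also simple, with normalized eigenfunctions
\[
\phi_\pm=(1+O(1/\kappa))\,a_e\cos\big((\kappa\pm T)x+\vartheta_e\big)\quad\text{on the edge }e .
\]
The vectors $(\phi_+,0)$ and $(0,\phi_-)$ are eigenvectors of $\cM_0$ with eigenvalues $2\kappa T\pm T^2$. The rest of $\sigma(\cM_0)$ is at distance at least $c\kappa$ from $2\kappa T$. So the Riesz projections of $\cM$ and $\cM_0$ for the disc $|z-2\kappa T|<c\kappa/2$ differ by $O(1/\kappa)$. On the range of the former, the matrix of $\cM-2\kappa T$ is, up to $O(1/\kappa)$, that of its compression to these two vectors.

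Let $\nu=\frac12\sum_e\ell_ea_e^p$. We expand $|\phi|^{p-2}$ as in Section \ref{sec: branch}, and use that $\int_0^{\ell_e}\cos(2Tx)\,dx=0$. Up to errors $O(1/\kappa)$,
\[
\int_\cG|\phi|^{p-2}\phi_\pm^2=\gamma_0\nu,\qquad \int_\cG|\phi|^{p-2}\phi_+\phi_-=\frac{p-2}p\gamma_0\nu,\qquad \|\phi\|_p^p=\frac{2(p-1)}p\gamma_0\nu .
\]
By Lemma \ref{lem: branch} and \eqref{pot}, the matrix is
\[
\begin{pmatrix}T^2-\beta&-\beta\\ \beta&\beta-T^2\end{pmatrix}+O(1/\kappa),\qquad \beta=\frac{(p-2)^2}{2p}\gamma_0\nu\tau .
\]
The eigenvalues of the leading term are $\pm T\sqrt{T^2-2\beta}$. By \eqref{means} and H\"older's inequality, $\nu$ is bounded below for large $\kappa$ by a positive constant depending only on $p$ and on the total length of $\cG$. Since $\tau=\mu^{(p-2)/2}+o(1)$, there is $\mu^*$ such that $\beta\ge T^2$ whenever $\mu>\mu^*$ and $\kappa$ is large. Then $\cM$ has an eigenvalue with imaginary part at least $T^2/2$, which gives an exponentially growing solution of \eqref{lin}.
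\end{proof}

\end{document}
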